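\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\nm}[1]{\left\|#1\right\|}

\begin{document}
\title{\textbf{Closed geodesics on generic manifolds of finite volume with essential ends}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bangert asked whether every complete Riemannian manifold of finite volume has a closed geodesic. We show that the answer is yes for a $C^\infty$-generic metric, in every dimension, if the manifold has two homologically essential ends. Examples are $T^{n-1}\times\R$ and $N\times \R$, where $N$ is any closed manifold of non-positive curvature. Neither convexity nor a curvature bound is imposed on the metric. More precisely, for every complete metric $g$ of finite volume on such a manifold there is a compactly supported smooth function $\psi$ such that, for all $t>0$, the metric $e^{2t\psi}g$ has infinitely many locally minimizing closed geodesics, which reach arbitrarily far into the ends. No perturbation is needed if only countably many lines join the two ends.
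\end{abstract}

\section{Introduction}

Every closed Riemannian manifold carries a closed geodesic, by the theorem of Lyusternik and Fet \cite{LF}. On a complete non-compact manifold the variational argument breaks down, because loops can slide off to infinity while they are being shortened. For surfaces, finite area is enough to repair it: Thorbergsson \cite{Tho} and Bangert \cite{Ban} proved that a complete surface of finite area has infinitely many closed geodesics. Bangert asked whether finite volume forces a closed geodesic in higher dimensions as well. The question is listed in \cite{BM}, and it is recorded as open for $n\geq 3$ in \cite{CLNR} and \cite{Bea}.

In dimension two, finite area produces convex loops that cut off the ends. This step has no analogue in higher dimensions. So, apart from the case where some loop cannot be homotoped to infinity, the known existence theorems assume some control of the geometry at infinity. Thorbergsson \cite{Tho}, Benci and Giannoni \cite{BG}, and Asselle and Mazzucchelli \cite{AM} use conditions on curvature or conjugate points. Chambers, Liokumovich, Nabutovsky and Rotman \cite{CLNR} found a stationary geodesic net on every manifold with locally convex ends and conjectured that there is a closed geodesic. Dey \cite{Dey} proved their conjecture outside an exceptional topological situation, and Beach \cite{Bea} bounded the length of the net in terms of the volume.

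In this paper we use the volume alone. Our results cover, for instance, $T^{n-1}\times \R$, where every loop can be homotoped to infinity and where there are complete metrics without closed geodesics. The price is an arbitrarily small smooth perturbation of the metric. By the Poincar\'e recurrence theorem almost every geodesic is recurrent when the volume is finite, so the result can be viewed as a $C^\infty$ closing lemma. For closed manifolds, a general closing lemma for geodesics is known in the $C^1$ topology \cite{Rif}, and in the $C^\infty$ topology for surfaces \cite{Iri}.

Throughout, $M$ is a connected manifold without boundary, of dimension $n\geq 2$. For a finitely generated group $\Gamma$, the word length with respect to a fixed finite generating set is written $|\cdot|$. We call $\Gamma$ \emph{translation discrete} if there is $\tau>0$ with $|h^k|\geq \tau k$ for all $h\neq 1$ and $k\geq 1$. Examples are the fundamental groups of closed manifolds of non-positive curvature and the torsion-free hyperbolic groups.

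\begin{defn}\label{d.end}
By an \emph{end} of $M$ we mean a connected, non-compact $n$-dimensional submanifold $E$, closed as a subset of $M$, with compact non-empty boundary.

The end $E$ is \emph{$\Gamma$-essential} if there is a homomorphism $\varphi:\pi_1(E)\to\Gamma$ such that the associated map $E\to K(\Gamma,1)$ sends $[\partial E]\in H_{n-1}(E;\Z_2)$ to a non-zero class. It is \emph{essential} if it is $\Gamma$-essential for some translation discrete $\Gamma$.

Given a metric on $M$, the end $E$ is \emph{distorted} if there are a point $x_0\in \partial E$, a homomorphism $\varphi$ from $\pi_1(E,x_0)$ to a finitely generated group, and loops $\gamma_i$ in $E$ based at $x_0$, such that
\[|\varphi(\gamma_i)|\to\infty\quad\text{and}\quad \operatorname{length}(\gamma_i)/|\varphi(\gamma_i)|\to 0.\]
\end{defn}

Being essential is a topological property. An essential end of finite volume is distorted (Proposition \ref{p.dist}).

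We say that two ends $E_-,E_+$ satisfy condition $(\dagger)$ if either they are disjoint, or $E_-=E_+$ and $\pi_1(E_+)\to\pi_1(M)$ is not surjective. In both cases this says that $\pi_1(M,E_-\cup E_+)\neq 0$. A \emph{line from $E_-$ to $E_+$} is an isometric embedding $c:\R\to M$ with $c(s)\in E_\pm$ for all large $\pm s$. Lines are counted up to translation of the parameter.

\begin{thm}\label{thm}
Let $(M,g)$ be complete, and let $E_-,E_+$ be distorted ends satisfying $(\dagger)$.
\begin{itemize}
\item[(a)] There is a smooth function $\psi\geq 0$ with compact support such that, for every $t>0$, the metric $e^{2t\psi}g$ has infinitely many geometrically distinct closed geodesics. These are local minimizers of length, they all meet one compact set, and no compact set contains all of them.
\item[(b)] If $E_-$ and $E_+$ are disjoint and there are at most countably many lines from $E_-$ to $E_+$, then $g$ itself has such a family of closed geodesics.
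\end{itemize}
\end{thm}

For Bangert's question this gives the following. Let $\mathscr M$ be the space of complete metrics of finite volume on $M$, with the Whitney (strong) $C^\infty$ topology. It is a Baire space.

\begin{thm}\label{thm.main}
Suppose $M$ has essential ends $E_-,E_+$ satisfying $(\dagger)$. Then Theorem \ref{thm} applies to every $g\in\mathscr M$. The metrics that have a closed geodesic contain an open dense subset of $\mathscr M$, and the metrics that have infinitely many contain a residual subset of $\mathscr M$.

The hypothesis holds in each of the following cases. Here $N$ and $N'$ denote closed connected $(n-1)$-manifolds that admit maps of non-zero mod $2$ degree to closed manifolds of non-positive curvature.
\begin{itemize}
\item[(i)] $M=N\times\R$; for example, $M=T^{n-1}\times \R$.
\item[(ii)] $M$ is the interior of a compact manifold with two distinct boundary components $N$ and $N'$, and possibly others. Nothing is assumed about $\pi_1(M)$, which may be trivial.
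\item[(iii)] $M$ is the interior of a compact manifold with a boundary component $N$ such that $\pi_1(N)\to\pi_1(M)$ is not surjective.
\end{itemize}
\end{thm}

\begin{rmk}\label{r.sharp}
For Theorem \ref{thm}, finite volume can be weakened to sublinear volume growth of the two essential ends (Proposition \ref{p.dist}), and this is sharp. Give $N\times\R$ the metric $ds^2+f(s)^2g_N$ with $f'<0$. The function $u=e^{-s}$ has Hessian $u\,(ds^2-ff'g_N)>0$. Strict convexity of $u$ survives $C^1$-small perturbations supported in a given compact set, so none of the perturbed metrics has a closed geodesic. If $f$ is bounded, both ends have at most linear volume growth. If $f=e^{-s}$, one end has finite volume, so a single thin end is not enough either.

The exceptional situation in \cite{Dey} concerns a bounded concave set $U$ with $M\setminus U$ connected, and it includes the condition $\pi_1(M,M\setminus U)\neq0$. Hence Theorem \ref{thm}(a) applies in that situation whenever $M\setminus U$ contains a distorted end.

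We do not settle Bangert's question for every metric, or the conjecture of \cite{CLNR}. Our method says nothing about simply connected ends. On $N\times \R$ it leaves undecided the unperturbed metrics that have uncountably many lines.
\end{rmk}

We outline the proof. Finite volume gives cross-sections of small volume, and Gromov's systolic inequality \cite{Gro} gives very short loops on them that are non-trivial in $\Gamma$. By going out to such a loop and winding around it many times, a path can represent a very long element of $\Gamma$ at a very small cost per letter.

Among these long elements we select some for which dropping letters saves almost no length. The selection is a discrete version of Ekeland's variational principle \cite{Eke}. An efficient path representing a selected element runs out to a great depth and returns only once. It cannot be shortened appreciably by changing its class near its endpoints. Such paths take over the role that convexity plays in \cite{CLNR,Dey}: they hold a loop in place.

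We join one such path in each end by two paths that cross $M$, and minimize a renormalized length. In the limit, the two crossings become complete geodesics. The remaining obstruction is that these might slide sideways at no cost. We remove it with a conformal factor that is non-negative and vanishes along the two geodesics, an idea that goes back to Ma\~n\'e \cite{Man}. A constrained minimization then has its minimizers away from the constraints, and these are the closed geodesics. Constrained minimization of this kind is familiar from the construction of heteroclinic geodesics, see for example \cite{BR}.

\section{Notations and Preliminaries}

\subsection{Notations}
The metric $g$ is complete, and all paths are rectifiable.
\begin{itemize}
\item $\ell(\alpha)$ : The $g$-length of the path $\alpha$.
\item $\alpha\beta$, $\alpha^{-1}$ : The concatenation of two paths, and the reverse of a path.
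\item $B(p,r)$, $\overline B(p,r)$ : The open and closed $g$-balls.
\item $E(r)$ : The set of points of the end $E$ within distance $r$ of $\partial E$.
\item $x_+$ : The number $\max\{x,0\}$.
\end{itemize}
Homotopies of paths fix the endpoints. We shall use the following standard fact. Paths of bounded length that meet a fixed compact set, parametrized with constant speed, have uniformly convergent subsequences. Moreover, a path close enough to the limit is homotopic to it once the endpoints are joined by short arcs. This holds in $M$, and also within an end $E$.

\subsection{Ends of small volume are distorted}
We use Gromov's systolic inequality in the following relative form. It is obtained by combining Theorem 1.2.A of \cite{Gro} with the proof of Lemma 1.2.B there.

\begin{thm}[Gromov]\label{t.sys}
Let $X$ be a closed connected Riemannian $m$-manifold, and let $X\to K(\Gamma,1)$ be a map that sends the mod $2$ fundamental class to a non-zero class. Then $X$ contains a loop of length at most $C_m\vol(X)^{1/m}$ whose image in $\Gamma$ is non-trivial. The constant $C_m$ depends only on $m$.
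\end{thm}

\begin{pro}\label{p.dist}
Let $E$ be a $\Gamma$-essential end of $(M,g)$, with $\Gamma$ finitely generated. Then $E$ is distorted in each of the following cases.
\begin{itemize}
\item[(i)] $\Gamma$ is translation discrete and $\liminf_{r\to\infty}\vol(E(r))/r=0$. In particular, an essential end of finite volume is distorted.
\item[(ii)] $\Gamma$ is torsion-free and $\liminf_{r\to\infty}r^{-1}\log\vol(E\setminus E(r))=-\infty$.
\end{itemize}
\end{pro}

\begin{proof}
Choose a smooth function $f$ on $E$ with $|f-d(\cdot,\partial E)|<1$ and $|\nabla f|\leq 2$; see \cite{GW}. For a regular value $\rho\geq 2$, the level set $f^{-1}(\rho)$ is a closed hypersurface homologous to $\partial E$ mod $2$. One of its components therefore has non-zero image in $H_{n-1}(\Gamma;\Z_2)$. By Theorem \ref{t.sys}, this component contains a loop that is non-trivial in $\Gamma$ and has length
\[\varepsilon\leq C_{n-1}\vol(f^{-1}(\rho))^{1/(n-1)}.\]
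Join this loop to $x_0\in\partial E$ by a path in $E$ of length at most $\rho+C$, where $C$ depends only on $E$. We obtain $h\in\Gamma\setminus\{1\}$ such that, for every $k\geq 1$,
\begin{equation}\label{e.power}
h^k\text{ is represented by a loop in $E$ at $x_0$ of length at most }2(\rho+C)+k\varepsilon.
\end{equation}

In case (i), the coarea formula provides regular levels of arbitrarily small volume, so $\varepsilon$ can be made arbitrarily small. Since $|h^k|\geq\tau k$, the ratio of the length in \eqref{e.power} to $|h^k|$ is at most $2\varepsilon/\tau$ for all large $k$. Hence $E$ is distorted.

In case (ii), the coarea formula provides regular values $\rho\to\infty$ with $\rho^{-1}\log(1/\varepsilon)\to\infty$. The elements $h^k$ with $1\leq k\leq 1/\varepsilon$ are distinct. Balls in $\Gamma$ grow at most exponentially, so one of these elements has word length at least $c\log(1/\varepsilon)$, where $c>0$ depends only on $\Gamma$. By \eqref{e.power}, it is represented by a loop of length at most $2(\rho+C)+1$. Hence $E$ is distorted.
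\end{proof}

\section{Long paths in a distorted end}\label{s.long}

In this section $E$ is a distorted end, with $x_0$ and $\varphi$ as in Definition \ref{d.end}. For each $x\in E$ choose a path $\omega_x$ in $E$ from $x_0$ to $x$. We take $\omega_{x_0}$ constant, and we arrange that $\ell(\omega_x)$ is bounded on compact sets. For a path $\alpha$ in $E$ from $x$ to $y$, put
\[\nm{\alpha}=\left|\varphi(\omega_x\,\alpha\,\omega_y^{-1})\right|.\]
This integer depends only on the homotopy class of $\alpha$ in $E$. It satisfies $\nm{\alpha^{-1}}=\nm\alpha$ and $\nm{\alpha\beta}\leq\nm\alpha+\nm\beta$.

\begin{lem}\label{l.norm}
Let $Q\subset E$ be compact and $L>0$. Then $\nm\cdot$ is bounded on the set of paths in $E$ that meet $Q$ and have length at most $L$.
\end{lem}
\begin{proof}
The endpoints of these paths lie in a compact set. So the loops $\omega_x\alpha\omega_y^{-1}$ have bounded length, and they fall into finitely many homotopy classes in $E$.
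\end{proof}

For an integer $r\geq0$, let
\[\lambda(r)=\inf\{\ell(\alpha):\alpha\text{ is a path in $E$ with endpoints on $\partial E$, and }\nm\alpha\geq r\}.\]
The function $\lambda$ is non-decreasing, and it tends to infinity by Lemma \ref{l.norm}. Since $E$ is distorted, $\lambda$ is finite and $\liminf\lambda(r)/r=0$. For each integer $j\geq2$ we may therefore define
\[a_j=\lambda(j)-1,\qquad \delta_j=j^{-2},\qquad R_j=\min\{r\geq j:\lambda(r)\leq a_j+\delta_jr\},\qquad T_j=a_j+\delta_jR_j.\]

\begin{lem}\label{l.R}
We have $a_j\to\infty$, $R_j\geq j^2$ and $\lambda(R_j)\leq T_j$. Moreover,
\begin{equation}\label{e.lambda}
\lambda(r)\geq a_j+\delta_j\min\{r,R_j\}-\delta_j\qquad\text{for all } r\geq j.
\end{equation}
\end{lem}
\begin{proof}
The first and third assertions are immediate. From $a_j+1=\lambda(j)\leq\lambda(R_j)\leq a_j+\delta_jR_j$ we get $R_j\geq j^2>j$. For $j\leq r<R_j$, the minimality of $R_j$ gives $\lambda(r)>a_j+\delta_jr$. For $r\geq R_j$ we have $\lambda(r)\geq\lambda(R_j-1)>a_j+\delta_j(R_j-1)$.
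\end{proof}

\begin{defn}
A sequence of paths $\alpha_i$ in $E$, together with integers $j_i\to\infty$, is \emph{admissible} if the endpoints of the $\alpha_i$ lie in a fixed compact set and
\[\delta_{j_i}\left(R_{j_i}-\nm{\alpha_i}\right)_+\to0.\]
The \emph{excess} of $\alpha_i$ is $\ex(\alpha_i)=\ell(\alpha_i)-T_{j_i}$.
\end{defn}

Since $\delta_j\to0$, Lemma \ref{l.norm} has the following consequence, which we use repeatedly.
\begin{equation}\label{e.stable}
\parbox{0.82\textwidth}{An admissible sequence remains admissible if arcs in $E$ of bounded length are added or removed at the ends of the paths.}
\end{equation}

The next proposition is the main tool of the paper. Its last part says that an admissible path of bounded excess makes a single deep excursion.

\begin{pro}\label{p.long}
\begin{itemize}
\item[(i)] There is an admissible sequence with endpoints on $\partial E$ and $\limsup\ex(\alpha_i)\leq0$.
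\item[(ii)] For every admissible sequence, $\liminf\ex(\alpha_i)>-\infty$ and $\ell(\alpha_i)\to\infty$. If the endpoints lie on $\partial E$, then $\liminf \ex(\alpha_i)\geq0$.
\item[(iii)] Let $(\alpha_i)$ be admissible, with excess bounded above. For every compact set $Q\subset E$ there is $L$ with the following property. For all large $i$, the path $\alpha_i$ is disjoint from $Q$ except on its initial and final arcs of length $L$.
\end{itemize}
\end{pro}

\begin{proof}
Part (i) follows from $\lambda(R_j)\leq T_j$.

Let $(\alpha_i)$ be admissible. We write $\alpha=\alpha_i$ and $j=j_i$, and $o(1)$ refers to $i\to\infty$. Admissibility says that
\begin{equation}\label{e.adm}
a_j+\delta_j\min\{\nm\alpha,R_j\}=T_j-o(1).
\end{equation}
Since $\delta_jR_j\geq1$, it also gives $\nm\alpha\geq j^2/2$ for large $i$.

Let $Q\subset E$ be compact. We may assume that it contains the endpoints of all the $\alpha_i$. By Lemma \ref{l.norm} there is an integer $D$ such that each point of $Q$ is joined to $\partial E$ by a path in $E$ whose length and norm are at most $D$. Extending a path to $\partial E$ at both ends and applying \eqref{e.lambda}, we obtain, with $C=4D+1$,
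\begin{equation}\label{e.eta}
\ell(\eta)\geq a_j+\delta_j\min\{\nm\eta,R_j\}-C
\end{equation}
for every path $\eta$ in $E$ with endpoints in $Q$ and $\nm\eta\geq j+2D$.

Taking $\eta=\alpha$ gives $\ex(\alpha)\geq-C-o(1)$. As $T_j\to\infty$, the lengths tend to infinity. If the endpoints lie on $\partial E$, then \eqref{e.lambda} and \eqref{e.adm} give $\ex(\alpha)\geq-o(1)$ directly. This proves (ii).

For (iii), suppose $\ex(\alpha_i)\leq A$, and let $\alpha=\eta_1\eta_2$ be a splitting at a point of $Q$. If both $\eta_1$ and $\eta_2$ had norm at least $j+2D$, then \eqref{e.eta}, the inequality $\nm\alpha\leq\nm{\eta_1}+\nm{\eta_2}$ and \eqref{e.adm} would give
\[\ell(\alpha)\geq2a_j+\delta_j\min\{\nm\alpha,R_j\}-2C=T_j+a_j-2C-o(1).\]
This is impossible for large $i$, because $a_j\to\infty$. So one of the two pieces, say $\eta_1$, has norm less than $j+2D$. Then $\nm{\eta_2}\geq\nm\alpha-j-2D\geq j+2D$ for large $i$. Since $\delta_j(j+2D)\to0$, \eqref{e.eta} and \eqref{e.adm} give $\ell(\eta_2)\geq T_j-C-o(1)$. Therefore $\ell(\eta_1)\leq A+C+o(1)$. The error terms do not depend on the splitting, so $L=|A|+C+1$ works.
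\end{proof}

\section{Proof of Theorems \ref{thm} and \ref{thm.main}}

We apply Section \ref{s.long} to each of the ends $E_+$ and $E_-$, and we put $\bE=E_+\cup E_-$. A path from $E_-$ to $E_+$ is \emph{crossing} if it is not homotopic to a path in $\bE$. Crossing paths exist by $(\dagger)$. If $E_+$ and $E_-$ are disjoint, every path from $E_-$ to $E_+$ is crossing. The property is preserved by homotopies, by adding or removing arcs in $\bE$ at the ends, and by uniform limits.

\begin{proof}[Proof of Theorem \ref{thm}(a)]
We proceed in six parts.

\medskip
\noindent\textbf{Part 1.} A \emph{configuration} is a loop with a decomposition
\[\gamma=\sigma^1\,\alpha^+\,(\sigma^2)^{-1}(\alpha^-)^{-1},\]
where $\sigma^1,\sigma^2$ are crossing paths from $E_-$ to $E_+$ and $\alpha^\pm$ is a path in $E_\pm$. The four endpoints of $\sigma^1$ and $\sigma^2$ are the \emph{junctions}. A sequence of configurations $\gamma_i$ is \emph{admissible} if $(\alpha_i^+)$ and $(\alpha_i^-)$ are admissible. Its terms then have the renormalized length
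\[\ex(\gamma_i)=\ell(\sigma_i^1)+\ell(\sigma_i^2)+\ex(\alpha_i^+)+\ex(\alpha_i^-).\]
Thus $\ex(\gamma_i)$ differs from $\ell(\gamma_i)$ by a number that depends only on the two integers $j_i^+$ and $j_i^-$. Let
\[m=\inf\left\{\liminf_{i\to\infty}\ex(\gamma_i):(\gamma_i)\text{ is admissible}\right\}.\]
We call an admissible sequence \emph{minimizing} if $\ex(\gamma_i)\to m$.

We claim that $m$ is finite and that minimizing sequences exist. Take paths $\alpha_i^\pm$ as in Proposition \ref{p.long}(i). Their endpoints can be joined by crossing paths of bounded length: use one fixed crossing path, extended by paths in $E_\pm$. Hence $m<\infty$.

Now let $(\gamma_i)$ be admissible, with $\ex(\gamma_i)$ bounded above. By Proposition \ref{p.long}(ii), the paths $\sigma_i^1,\sigma^2_i$ have bounded length. They are not contained in $\bE$. Transfer the maximal initial arc of $\sigma_i^a$ in $E_-$ to $\alpha_i^-$, and its maximal final arc in $E_+$ to $\alpha_i^+$, for $a=1,2$. By \eqref{e.stable} the sequence remains admissible. The numbers $\ex(\gamma_i)$ are unchanged, and all junctions now lie on $\partial\bE$. Proposition \ref{p.long}(ii) then shows that $m\geq0$.

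It also follows that for every $\nu\geq 2$ there are a configuration with junctions on $\partial\bE$ and integers $j^\pm\geq\nu$ such that
\[\delta_{j^\pm}\left(R_{j^\pm}-\nm{\alpha^\pm}\right)_+\leq1/\nu\quad\text{and}\quad\ex(\gamma)\leq m+1/\nu.\]
Here $R_{j^\pm}$ and $\nm\cdot$ refer to the end $E_\pm$. These configurations form a minimizing sequence.

\medskip
\noindent\textbf{Part 2.} For a configuration $\gamma$ and $a\in\{1,2\}$, let $\gamma^a:\R\to M$ be the periodic arc length parametrization of $\gamma$ or $\gamma^{-1}$ whose restriction to $[0,\ell(\sigma^a)]$ is $\sigma^a$.

\begin{lem}\label{l.limit}
Let $(\gamma_i)$ be a minimizing sequence. After passing to a subsequence, $\ell(\sigma_i^a)\to L_a<\infty$ and $\gamma_i^a\to c_a$ locally uniformly, for $a=1,2$, and the following hold.
\begin{itemize}
\item[(i)] $c_a((-\infty,0])\subset E_-$ and $c_a([L_a,\infty))\subset E_+$, while $c_a([0,L_a])\not\subset\bE$.
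\item[(ii)] For every compact $Q\subset M$ there is $S$ such that, for large $i$, the loop $\gamma_i$ is disjoint from $Q$ outside the two arcs $\gamma^1_i|_{[-S,S]}$ and $\gamma_i^2|_{[-S,S]}$. Also, $\gamma_i\not\subset Q$ for large $i$.
\item[(iii)] $c_a$ is a proper unit speed geodesic. If $E_+$ and $E_-$ are disjoint, it is a line from $E_-$ to $E_+$.
\end{itemize}
\end{lem}

\begin{proof}
By Proposition \ref{p.long}(ii), the lengths $\ell(\sigma_i^a)$ and the excesses $\ex(\alpha_i^\pm)$ are bounded, and $\ell(\alpha^\pm_i)\to\infty$. The Arzel\`a--Ascoli theorem gives the limits $c_a$. Part (i) follows because a limit of crossing paths is crossing. Part (ii) follows from Proposition \ref{p.long}(iii). The distance along $\gamma_i$ between the two arcs in (ii) tends to infinity, so (ii) implies that $c_a$ is proper.

Fix $S>L_a$. Move the two junctions of $\sigma_i^a$ to $\gamma_i^a(\pm S)$, and then replace $\gamma_i^a|_{[-S,S]}$ by a shortest homotopic path. By \eqref{e.stable} this produces an admissible sequence. By the definition of $m$, the length saved tends to zero. So a lift of $c_a$ to the universal cover, which is $1$-Lipschitz, maps $-S$ and $S$ to points at distance $2S$. Since $S$ is arbitrary, this lift is a line, and $c_a$ is a unit speed geodesic. If the ends are disjoint, we may instead use a shortest path in $M$ with the same endpoints. This shows that $c_a$ is itself a line.
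\end{proof}

\noindent\textbf{Part 3.} Fix a minimizing sequence $(\gamma_i)$ with limits $c_1,c_2$ as in Lemma \ref{l.limit}. Let $Z=c_1(\R)\cup c_2(\R)$. This set is closed, and each compact set meets it in a subset of finitely many compact geodesic arcs. Two geodesic arcs that are tangent at a point coincide near that point. Hence, near each of its points outside a discrete set, $Z$ is a single geodesic arc.

Since the $c_a$ are proper and $\partial\bE$ is compact, we can choose parameters $s_a^+>L_a+1$ and $s_a^-<-1$ and a radius $0<r<1/3$ with the following properties. Write $p_a^\pm=c_a(s_a^\pm)$.
\begin{itemize}
\item[(P1)] $c_a([s_a^+-1,\infty))\subset\Int E_+$ and $c_a((-\infty,s_a^-+1])\subset\Int E_-$.
\item[(P2)] The four balls $B(p_a^\pm,3r)$ are pairwise disjoint and strongly convex, and $B(p_a^\pm,3r)\subset\Int E_\pm$.
\item[(P3)] $Z\cap B(p_a^\pm,3r)=c_a((s_a^\pm-3r,s_a^\pm+3r))$.
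\end{itemize}
Let $\psi\geq0$ be a smooth function with
\[\{\psi>0\}=\bigcup_{a,\pm}B(p_a^\pm,3r)\setminus Z.\]
Its support is compact. Fix $t>0$, and let $\ell_t$ denote length in the complete metric $g_t=e^{2t\psi}g$. For every loop $\gamma$,
\begin{equation}\label{e.ellt}
\ell_t(\gamma)\geq\ell(\gamma)+t\int_\gamma\psi\,ds.
\end{equation}
By Lemma \ref{l.limit}(ii), $\gamma_i$ meets the support of $\psi$ only on two arcs of bounded length. These converge to arcs of $c_1$ and $c_2$, on which $\psi$ vanishes. Therefore
\begin{equation}\label{e.model}
\ell_t(\gamma_i)-\ell(\gamma_i)\to0.
\end{equation}

\noindent\textbf{Part 4.} Move the junctions of $\gamma_i$ to the points $\gamma_i^a(s_a^\pm)$. By \eqref{e.stable} the sequence is still minimizing. After discarding finitely many terms, the junctions lie in the balls $B(p_a^\pm,r)$.

Consider configurations in which $\sigma^a$ runs from $\overline B(p_a^-,r)$ to $\overline B(p_a^+,r)$, for $a=1,2$. Each of the four paths of such a configuration has a \emph{completion}, obtained by joining its endpoints radially to the centers of the balls. Let $\cC_i$ be the set of these configurations such that
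\begin{itemize}
\item the completion of $\sigma^a$ is homotopic in $M$ to that of $\sigma^a_i$, for $a=1,2$;
\item the completion of $\alpha^\pm$ is homotopic in $E_\pm$ to that of $\alpha_i^\pm$.
\end{itemize}
The set $\cC_i$ contains $\gamma_i$ and is closed under uniform convergence with bounded lengths. So $\ell_t$ attains its minimum on $\cC_i$.

Call an element of $\cC_i$ \emph{good} if it satisfies the following two conditions.
\begin{itemize}
\item[(G1)] $\alpha^\pm\subset\Int E_\pm$.
\item[(G2)] For each $p=p_a^\pm$, the junction in $\overline B(p,r)$ is joined to a point of the open ball $B(p,r)$ by a subarc of the loop that is contained in $B(p,3r)$. The subarc may be constant.
\end{itemize}

A good minimizer is a closed geodesic. To see this, slide its junctions along the subarcs in (G2). By (P2) we obtain an element of $\cC_i$ with the same underlying loop. It satisfies (G1), and its junctions lie in the open balls. Every uniformly close loop, cut at the same parameter values, then belongs to $\cC_i$. So the loop is a local minimizer of $\ell_t$ in the uniform topology. It is non-constant, and after reparametrization it is a closed geodesic of $g_t$. This argument works for the length functional of any metric on $M$.

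\medskip
\noindent\textbf{Part 5.} We now show that the constraints are eventually inactive.

\begin{clm}\label{c.good}
Let $K\subset M$ be compact. For all large $i$, every minimizer of $\ell_t$ on $\cC_i$ is good and is not contained in $K$.
\end{clm}

Suppose not, and choose offending minimizers $\eta_i\in\cC_i$ along a subsequence. By Lemma \ref{l.norm}, the norms of the paths of $\eta_i$ in $E_\pm$ differ from $\nm{\alpha_i^\pm}$ by bounded amounts. So $(\eta_i)$ is admissible, with the same integers $j_i^\pm$ as $(\gamma_i)$. By \eqref{e.ellt}, the minimality of $\eta_i$ and \eqref{e.model},
\[\ex(\eta_i)+t\int_{\eta_i}\psi\,ds\leq\ex(\gamma_i)+o(1)=m+o(1).\]
By the definition of $m$, the sequence $(\eta_i)$ is minimizing and $\int_{\eta_i}\psi\,ds\to0$.

Apply Lemma \ref{l.limit} to $(\eta_i)$. Call the limit geodesics $e_1,e_2$, and let $L_1',L_2'$ be the limits of the lengths of the crossing paths. Then $\psi$ vanishes along $e_1$ and $e_2$. Also, $\eta_i\not\subset K$ for large $i$. It remains to show that $\eta_i$ is good for large $i$.

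\medskip
\noindent\textbf{Part 6.} The point $e_a(L_a')$ lies in $\overline B(p_a^+,r)$. Since $\psi\circ e_a=0$, (P3) shows that $e_a$ runs along $c_a$ near this point. As both are unit speed geodesics, there is $s_0$ with $|s_0-s_a^+|\leq r$ such that either
\[e_a(L_a'+s)=c_a(s_0+s)\ \text{ for all } s,\qquad\text{or}\qquad e_a(L_a'+s)=c_a(s_0-s)\ \text{ for all } s.\]
In the second case $e_a([L_a',\infty))$ would contain $c_a([0,L_a])$, which is not contained in $\bE$. This contradicts Lemma \ref{l.limit}(i) for $e_a$. So the first case holds.

The same argument applies at $e_a(0)\in\overline B(p_a^-,r)$. Using (P1), we obtain the following for $a=1,2$.
\begin{itemize}
\item[(A)] $e_a([L_a',\infty))\subset\Int E_+$ and $e_a((-\infty,0])\subset\Int E_-$.
\item[(B)] The point $e_a(L'_a)$ is joined to a point of $B(p_a^+,r)$ by a subarc of $e_a$ contained in $B(p_a^+,3r)$. Likewise, $e_a(0)$ is joined to a point of $B(p_a^-,r)$ by a subarc of $e_a$ contained in $B(p_a^-,3r)$.
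\end{itemize}

By (B) and locally uniform convergence, $\eta_i$ satisfies (G2) for large $i$. By Proposition \ref{p.long}(iii), the path of $\eta_i$ in $E_\pm$ can meet $\partial E_\pm$ only on initial and final arcs of bounded length. These arcs converge to compact arcs that lie in $\Int E_\pm$ by (A). So (G1) holds for large $i$ as well. This contradiction proves Claim \ref{c.good}.

By the claim and Part 4, for all large $i$ the minimizers of $\ell_t$ on $\cC_i$ are locally minimizing closed geodesics of $g_t$. They all meet $\overline B(p_1^+,r)$, and no compact set contains all of them. In particular they have infinitely many distinct images. The function $\psi$ was chosen independently of $t$, so (a) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(b)]
We repeat the proof of (a) with $\psi=0$. Property (P3) and the positivity of $\psi$ were used only to obtain (A) and (B). So it suffices to choose the points $p_a^\pm$ and the radius $r$ in such a way that (A) and (B) still hold.

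Let $\mathcal Z$ be the countable set of lines from $E_-$ to $E_+$. By Lemma \ref{l.limit}(iii), it contains $c_1,c_2,e_1,e_2$. Two distinct elements of $\mathcal Z$ have at most one common point, since both are minimizing. We can therefore choose four distinct points $p_a^\pm$ satisfying (P1), such that $p_a^\pm$ lies on no element of $\mathcal Z$ other than $c_a$.

We claim that, for small $r$, every $e\in\mathcal Z$ with $e(0)\in\overline B(p_a^+,r)$ satisfies $e([0,\infty))\subset\Int E_+$. If not, there are $e_\nu\in\mathcal Z$ and $u_\nu\geq0$ with $e_\nu(0)\to p_a^+$ and $e_\nu(u_\nu)\in\partial E_+$. The $e_\nu$ are minimizing, so there is $S$ such that none of them meets $\partial\bE$ outside the parameter interval $[-S,S]$. Thus $u_\nu\leq S$, and $e_\nu(s)\in E_\pm$ whenever $\pm s>S$. A subsequence therefore converges to an element of $\mathcal Z$ through $p_a^+$. This limit must be $c_a(s_a^++\cdot)$. It meets $\partial E_+$ at a non-negative parameter, contrary to (P1). The same argument applies at $p_a^-$. So (A) holds if $r$ is small.

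Finally, choose such a small $r$ satisfying (P2) and different from the countably many distances $d(p_a^\pm,e(\R))$, $e\in\mathcal Z$. Then an element of $\mathcal Z$ that meets $\overline B(p_a^\pm,r)$ also meets $B(p_a^\pm,r)$. The subarc between two such points is minimizing, so it has length at most $2r$ and stays in $B(p_a^\pm,3r)$. This is (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For $g\in\mathscr M$, the ends $E_\pm$ are distorted by Proposition \ref{p.dist}(i). So Theorem \ref{thm} applies.

If $g\in\mathscr M$, then every metric between $g/2$ and $2g$ belongs to $\mathscr M$. Hence $\mathscr M$ is open in the space of smooth symmetric $2$-tensors with the Whitney topology. That space is a Baire space \cite[Theorem 2.4.4]{Hir}, so $\mathscr M$ is one too.

For a compact set $K\subset M$, let $\mathscr O_K\subset\mathscr M$ be the set of metrics that have a closed geodesic not contained in $K$. We show that the interior of $\mathscr O_K$ is dense. Let $g\in\mathscr M$, and let $g_t$ be as in the proof of Theorem \ref{thm}(a). Since $\psi$ has compact support, $g_t\to g$ in $\mathscr M$ as $t\to0$. So it is enough to show that $g_t$ is an interior point of $\mathscr O_K$ for each $t>0$.

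Fix $i$ as in Claim \ref{c.good}. We assert that there is $\varepsilon>0$ such that every metric $g'$ with
\[(1-\varepsilon)g_t\leq g'\leq(1+\varepsilon)g_t\]
belongs to $\mathscr O_K$. Otherwise there are metrics $g_\nu\notin\mathscr O_K$ satisfying these inequalities with $\varepsilon=1/\nu$. Let $\zeta_\nu$ minimize the $g_\nu$-length on $\cC_i$, and parametrize its four paths with constant $g_t$-speed. A subsequence converges uniformly to some $\zeta\in\cC_i$. By lower semicontinuity of length, $\zeta$ minimizes $\ell_t$ on $\cC_i$. So $\zeta$ is good and is not contained in $K$. Both properties are open in the uniform topology, so they hold for $\zeta_\nu$ when $\nu$ is large. By Part 4, $\zeta_\nu$ is a closed geodesic of $g_\nu$, which is a contradiction.

Thus each $\mathscr O_K$ contains an open dense set. Intersecting these sets over a countable exhaustion of $M$ by compact sets, we obtain a residual set of metrics whose closed geodesics are not all contained in one compact set. Each of these metrics has infinitely many geometrically distinct closed geodesics.

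It remains to check the three examples. Let $Y$ be a closed manifold of non-positive curvature. It is aspherical. For $h\in\pi_1(Y)\setminus\{1\}$, the element $h^k$ moves every point of the universal cover by at least $k$ times the length of a shortest closed geodesic of $Y$. Hence $\pi_1(Y)$ is translation discrete. It follows that an end diffeomorphic to $N\times[0,\infty)$ is essential whenever $N$ maps to $Y$ with non-zero mod $2$ degree. In cases (i) and (ii) there are two disjoint ends of this form. In case (iii) there is one, and its fundamental group does not surject onto $\pi_1(M)$. So $(\dagger)$ holds in each case.
\end{proof}

\end{document}
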